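\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\rn}{\mathbb{R}^{n}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}

\title{Counting conformal metrics on $\rn$ with constant Q-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every solution of
$$(-\Delta)^{\frac n2}u=(n-1)!e^{nu}\quad\text{in }\rn,\quad V=\int_{\rn}e^{nu}dx<\infty,$$
is a polynomial plus a function of logarithmic growth. For $n\geq5$ and $V\notin|S^n|\mathbb N$ we describe all solutions whose polynomial part is a large multiple of a generic polynomial $P$ with negative definite leading part. They are governed by equilibria of logarithmic point charges, and volumes above $|S^n|$ occur if and only if $P$ has more than one critical point. For each such $V$ we find the exact number of solutions on an open set of quartic polynomials. These solutions are pairwise non-isometric, and their number grows like $n^{V/|S^n|}$.
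\end{abstract}

\section{Introduction to the problem and the main theorems}
We are concerned with the solutions of
\begin{align}\label{main-eq}
(-\Delta)^{\frac n2}u=(n-1)!e^{nu}\quad\text{in }\rn
\end{align}
for which
\begin{align}\label{V}
V:=\int_{\rn}e^{nu}dx<\infty.
\end{align}
For odd $n$ the equation is nonlocal and is understood as in \cite{H-str}. It says that the metric $g_u:=e^{2u}|dx|^2$, whose volume is $V$, has the $Q$-curvature of the round sphere. The round metrics themselves give the \emph{spherical} solutions $\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$. The behavior of a general solution was determined by C. S. Lin for $n=4$, by L. Martinazzi for even $n$, by T. Jin, A. Maalaoui, L. Martinazzi and J. Xiong for $n=3$, and by A. Hyder for all odd $n\geq3$.

\medskip
\noindent\textbf{Theorem A (\cite{Lin,LM,JMMX,H-str})}
\emph{Let $n\geq3$. Every solution $u$ of \eqref{main-eq}-\eqref{V} is smooth and satisfies
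\begin{align}\label{repr}
u(x)=P(x)+\frac{2}{|S^n|}\int_{\rn}\log\left(\frac{1+|y|}{|x-y|}\right)e^{nu(y)}dy,
\end{align}
where $P$ is a polynomial of degree at most $n-1$ which is bounded from above. The last term equals $-\frac{2V}{|S^n|}\log|x|+o(\log|x|)$ at infinity, and $P$ is constant exactly when $u$ is spherical.}
\medskip

Conversely, a continuous function which satisfies \eqref{V} and \eqref{repr} with $\deg P\leq n-1$ solves \eqref{main-eq}; for odd $n$ see \cite[Section 2]{H-str}. We write $\M(P,V)$ for the set of solutions of volume $V$ whose polynomial part is $P$ up to an additive constant. Theorem A thus reduces the classification of solutions to the description of the sets $\M(P,V)$. Two existence results are known.

\medskip
\noindent\textbf{Theorem B (\cite{W-Y,H-M,H-ex})}
\emph{Let $n\geq3$ and $0<V<|S^n|$. If $\deg P\leq n-1$ and $P(x)\to-\infty$ as $|x|\to\infty$, then $\M(P,V)\neq\emptyset$.}

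\medskip
\noindent\textbf{Theorem C (\cite{H-vol})}
\emph{Let $n\geq5$. For every $V>0$ there are $c_1,c_2>0$ such that $\M(c_1|x|^2-c_2|x|^4,V)$ contains a radial function.}
\medskip

Theorem C extends results of Martinazzi \cite{LM-vol} and of X. Huang and D. Ye \cite{HD}. It does not allow one to choose the polynomial. Hyder and Martinazzi \cite{H-M} asked whether both $P$ and $V\geq|S^n|$ can be prescribed, and this is known to fail when $P$ is radially decreasing \cite{H-vol}. Two questions remain: for which $P$ is $\M(P,V)$ nonempty when $V$ is large, and how many elements does it have? We address both for large polynomials. From now on $n\geq5$.

\begin{defn}
A polynomial $P$ with $2\leq\deg P\leq n-1$ is \emph{admissible} if its leading homogeneous part is negative on $\rn\setminus\{0\}$, its critical points are nondegenerate, and it attains its maximum at a single point $a_0$.
\end{defn}

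Given the first condition, the other two are generic. Let $a_i$ be the critical points of $P$, let
$$q_i(y):=\tfrac12D^2P(a_i)(y,y),$$
and let $p_i$ be the number of positive eigenvalues of $q_i$. Since $-\nabla P$ points outward on large spheres, $\sum_i(-1)^{p_i}=1$. Hence the critical points can be listed as $a_0,\dots,a_{2r}$, and $p_i$ is odd for exactly $r$ of them.

\begin{defn}
A set $\{y_1,\dots,y_\ell\}$ of $\ell\geq0$ distinct points is an \emph{equilibrium} of a quadratic form $q$ if $(y_1,\dots,y_\ell)$ is a critical point of
$$W_q(y):=\sum_jq(y_j)-2\sum_{i<j}\log|y_i-y_j|.$$
It is \emph{nondegenerate} if this critical point is. A \emph{$k$-configuration} of $P$ is a list $Y=(Y_1,\dots,Y_{2r})$, where $Y_i$ is an equilibrium of $q_i$ and $\sum_i\#Y_i=k$. It is nondegenerate if every $Y_i$ is.
\end{defn}

We call $w\in\M(q_0,V)$ \emph{nondegenerate} if $\varphi=0$ is the only bounded continuous solution of the linearized problem
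\begin{align}\label{lin}
\varphi(x)=-\frac{2n}{|S^n|}\int_{\rn}\log|x-y|\,\varphi(y)e^{nw(y)}dy+\text{const},\quad\int_{\rn}\varphi e^{nw}dx=0.
\end{align}
Now let
\begin{align}\label{ktheta}
V=(k+\theta)|S^n|,\quad k\in\{0,1,2,\dots\},\quad0<\theta<1,
\end{align}
let $w\in\M(q_0,\theta|S^n|)$, and let $Y$ be a $k$-configuration. We say that solutions $u_h\in\M(h^{-2}P,V)$ \emph{converge to the pair} $(w,Y)$ as $h\to0$ if $u_h(a_0+h\,\cdot)+\log h\to w$ locally uniformly and
$$\frac{h^n}{|S^n|}e^{nu_h(a_i+hz)}dz\rightharpoonup\sum_{y\in Y_i}\delta_y,\quad i=1,\dots,2r,$$
as Radon measures. These pairs classify the solutions in the following sense.

\begin{thm}\label{thm-1}
Let $P$ be admissible and let $V$ be as in \eqref{ktheta}.
\begin{itemize}
\item[(i)] Every sequence $u_h\in\M(h^{-2}P,V)$ with $h\to0$ has a subsequence which converges to a pair $(w,Y)$.
\item[(ii)] If $Y$ is a nondegenerate $k$-configuration, then for all small $h$ there is $u_h\in\M(h^{-2}P,V)$ such that every limit of this family has $Y$ as its second entry.
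\item[(iii)] If both $w$ and $Y$ are nondegenerate, then the family can be chosen to converge to $(w,Y)$, and any sequence of solutions converging to $(w,Y)$ coincides with it for small $h$.
\end{itemize}
\end{thm}

Geometrically, $g_{u_h}$ is made of a copy of $g_w$, located at the maximum of $P$, and of $k$ almost round unit spheres, gathered at the other critical points. Our second result answers the question of Hyder and Martinazzi for large admissible polynomials. It needs no assumption on the equilibria.

\begin{thm}\label{thm-2}
Let $P$ be admissible with $2r+1$ critical points, and let $V$ be as in \eqref{ktheta} with $k\geq1$. Then for all sufficiently large $t$ the following are equivalent:
\begin{itemize}
\item[(i)] $\M(tP,V)\neq\emptyset$.
\item[(ii)] $P$ has more than one critical point.
\end{itemize}
Moreover, $\#\M(tP,V)$ is at least the coefficient of $z^k$ in $\left(\frac{1+z}{1-z}\right)^r$.
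\end{thm}

The third result is an exact count. It shows that the asymptotic data of Theorem A are exponentially far from determining the metric.

\begin{thm}\label{thm-3}
Define integers $N_k$ by
\begin{align}\label{Nk}
\sum_{k=0}^\infty N_kz^k=\frac1{1+z}\prod_{p=0}^n\left(1+\frac z{1-pz}\right)^{\binom np2^{n-p}}.
\end{align}
For every $V$ as in \eqref{ktheta} there is a nonempty open set of polynomials $P$ of degree four for which $\M(P,V)$ has exactly $N_k$ elements, and the corresponding metrics are pairwise non-isometric. We have $N_k\geq n^k$, and $N_k/n^k$ has a finite limit as $k\to\infty$.
\end{thm}

For instance, for $|S^n|<V<2|S^n|$ one gets exactly $3^n-1$ metrics. As far as we know, no nonempty set $\M(P,V)$ with $V>|S^n|$ had been determined before. We do not treat volumes in $|S^n|\mathbb N$ or polynomials of moderate size, and for these the problem remains open.

Solutions with several bubbles have been constructed for Liouville equations on domains and surfaces, see e.g. \cite{BP,CL,BDOP}, and their local uniqueness on surfaces is proven in \cite{BJLY}. We follow the same general scheme, with two differences. The bubbles here coexist with a non-spherical part, which carries the fraction $\theta$ of the volume. We also work only with the integral equation \eqref{repr}, so the parity of $n$ plays no role. Other borrowed ideas are credited where they are used.

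\section{Concentration of the volume and proof of Theorem \ref{thm-1} (i)}

We set $\sigma:=|S^n|$ and
$$U^\nu(x):=-2\int\log|x-y|\,d\nu(y),$$
and we write $U^f$ if $\nu=f\,dx$. The letters $C$ and $\kappa$ denote positive constants. We fix $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$.

If $P$ is admissible and $u\in\M(P,V)$, then $e^{nu}$ has Gaussian decay by Theorem A. Hence $\M(P,V)$ consists of the continuous solutions of
\begin{align}\label{int-eq}
u=P+c+U^\mu,\quad\mu=\sigma^{-1}e^{nu}dx,\quad\mu(\rn)=V/\sigma,\quad c\in\mathbb R.
\end{align}
More generally, suppose that $u=H+U^\nu$ in a ball $B$, where $H\in C^1(B)$ and $\nu$ is the restriction of $\sigma^{-1}e^{nu}dx$ to $B$. Let $\xi\in C^1_c(B,\rn)$. Integrating $\diver(\xi e^{nu})$ and symmetrizing the double integral we get
\begin{align}\label{stat}
\int\Big(\frac1n\diver\xi+\nabla H\cdot\xi\Big)d\nu=\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\,d\nu(x)d\nu(y).
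\end{align}
For solutions of \eqref{int-eq}, a cut-off argument extends \eqref{stat}, with $H=P$, to all $\xi\in C^1(\rn,\rn)$ with bounded derivative.

Our first lemma is a form of the estimate of Br\'ezis and Merle \cite{BM}. For a positive measure $\nu$ we put
$$N^\nu(z):=2\int\log^+\frac1{|z-z'|}\,d\nu(z').$$
Clearly $U^\nu\leq N^\nu$. Since $1+|z'|\leq(2+|z|)\max\{1,|z-z'|\}$, we also have
\begin{align}\label{upper}
2\int\log\frac{1+|z'|}{|z-z'|}\,d\nu(z')\leq2\nu(\rn)\log(2+|z|)+N^\nu(z).
\end{align}

\begin{lem}\label{small}
Assume that $\nu(\rn)\leq m$, $\nu(B_{3\rho}(z_0))\leq\frac18$, and $\nu\leq Ae^{nN^\nu}dz$ on $B_{2\rho}(z_0)$. Then $N^\nu\leq C(n,m,A,\rho)$ on $B_\rho(z_0)$.
\end{lem}
\begin{proof}
On $B_{2\rho}(z_0)$ the mass outside $B_{3\rho}(z_0)$ gives a bounded contribution to $N^\nu$. By Jensen's inequality, $e^{2nN^\nu(z)}$ is then at most a constant times the $\nu$-average of $1+|z-z'|^{-n/2}$ over $z'\in B_{3\rho}(z_0)$. Hence the density of $\nu$ is bounded in $L^2(B_{2\rho}(z_0))$, and we conclude with the Cauchy--Schwarz inequality.
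\end{proof}

The next lemma is related to the quantization theorem of \cite{LM-quant}. The use of \eqref{stat} for this purpose is known in dimension two, see \cite{OS}.

\begin{lem}\label{alt}
Let $q$ be a nondegenerate quadratic form, let $H_j\to q$ in $C^1_{loc}(\rn)$, and let $R_j\to\infty$, the value $R_j=\infty$ being allowed. Suppose that the continuous functions $w_j$ satisfy
$$w_j=H_j+c_j+U^{\nu_j}\ \text{ in }B_{R_j},\quad\nu_j=\sigma^{-1}e^{nw_j}dz\big|_{B_{R_j}},\quad\int(1+|z|^2)d\nu_j\leq C.$$
Then the constants $c_j$ are bounded from above. Along a subsequence $\nu_j\rightharpoonup\nu$ without loss of mass, and one of the following holds.
\begin{itemize}
\item[(a)] $c_j\to-\infty$, $\nu=\sum_{y\in Y}\delta_y$ for an equilibrium $Y$ of $q$, and $w_j\to-\infty$ locally uniformly in $\rn\setminus Y$.
\item[(b)] $c_j$ converges, $q$ is negative definite, $\theta:=\nu(\rn)\in(0,1)$, $w_j\to w\in\M(q,\theta\sigma)$ locally uniformly, and $\nu=\sigma^{-1}e^{nw}dz$.
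\end{itemize}
\end{lem}
\begin{proof}
The moment bound gives tightness, and also $U^{\nu_j}\geq-C\log(2+|z|)$. As the masses are bounded, $c_j\leq C$. We may assume that $\nu_j\rightharpoonup\nu$ and $c_j\to c\in[-\infty,\infty)$.

\noindent\emph{Step 1}. We show that every atom $y$ of $\nu$ has mass one. Use \eqref{stat} with $\xi(z)=(z-y)\chi(\frac{z-y}\rho)$. The kernel on the right-hand side is bounded uniformly in $\rho$. It equals $1$ if both points are in $B_\rho(y)$, and it is $O(\sqrt\rho)$ if one of them is outside $B_{\sqrt\rho}(y)$. Moreover
$$\lim_{\rho\to0}\limsup_{j\to\infty}\nu_j\big(B_{\sqrt\rho}(y)\setminus B_\rho(y)\big)=0.$$
Letting $j\to\infty$ and then $\rho\to0$ we find $\nu(\{y\})=\nu(\{y\})^2$.

\noindent\emph{Step 2}. Let $Y$ be the finite set of atoms. By Lemma \ref{small}, $w_j\leq c_j+C$ on each compact subset of $\rn\setminus Y$ for $j$ large. If $c=-\infty$, it follows that $\nu=\sum_{y\in Y}\delta_y$. Take $\xi$ constant near one atom $y$ and zero near the others. The kernel in \eqref{stat} is then continuous near $Y\times Y$, and in the limit
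$$\nabla q(y)=2\sum_{y'\in Y\setminus\{y\}}\frac{y-y'}{|y-y'|^2}.$$
This is $(a)$.

\noindent\emph{Step 3}. Let $c$ be finite. We have $\liminf_jU^{\nu_j}\geq U^\nu$ pointwise, so $e^{nU^\nu}\in L^1_{loc}(\rn)$ by Fatou's lemma. This excludes atoms of mass one. By Step 2 the densities are locally uniformly bounded, and therefore $w_j\to w:=q+c+U^\nu$ locally uniformly, with $\nu=\sigma^{-1}e^{nw}dz$. By Theorem A, $q$ is bounded from above, hence negative definite. Finally \eqref{stat} with $\xi(z)=z$ gives
\begin{align}\label{virial}
\theta-\theta^2=-2\int q\,d\nu>0,
\end{align}
so that $\theta<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1} (i)}\label{sec-i}
At first let $V>0$ be arbitrary. Write $u_h=h^{-2}P+c_h+U^{\mu_h}$ as in \eqref{int-eq}. The leading part of $P$ being definite, $|D^2P|\leq C(1+|\nabla P|)$. Thus $\xi=\nabla P/\sqrt{1+|\nabla P|^2}$ has bounded derivative. If $d(x)$ is the distance from $x$ to $\{a_0,\dots,a_{2r}\}$, then \eqref{stat} yields
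\begin{align}\label{tight}
\int\min\{d,d^2\}\,d\mu_h\leq C\int\nabla P\cdot\xi\,d\mu_h\leq Ch^2.
\end{align}
Fix $r_0>0$ such that the balls $B_{2r_0}(a_i)$ are disjoint. By \eqref{tight}, the mass of $\mu_h$ outside the balls $B_{r_0}(a_i)$ tends to zero.

Let $w_{h,i}(z):=u_h(a_i+hz)+\log h$, and let $\nu_{h,i}$ be the restriction of $\sigma^{-1}e^{nw_{h,i}}dz$ to $B_{r_0/h}$. By \eqref{tight} these measures have bounded second moments, and the potential of the part of $\mu_h$ outside $B_{r_0}(a_i)$ is bounded in $C^1(B_{r_0/2}(a_i))$. Consequently
$$w_{h,i}=H_{h,i}+c_{h,i}+U^{\nu_{h,i}},\quad H_{h,i}\to q_i\text{ in }C^1_{loc},\quad c_{h,i}=c_h+h^{-2}P(a_i)+O(|\log h|).$$
Lemma \ref{alt} gives $c_{h,0}\leq C$. For $i\geq1$ we have $P(a_i)<P(a_0)$, so $c_{h,i}\to-\infty$ and alternative $(a)$ holds at $a_i$.

If $V$ is as in \eqref{ktheta}, the limit mass at $a_0$ is therefore congruent to $\theta$ modulo $1$. Hence $(b)$ holds at $a_0$ with mass $\theta$, and the equilibria at the other critical points have $k$ points in total.\hfill$\square$

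\section{Classification of solutions}

We shall use the Banach space
$$\X:=\Big\{f\in C^0(\rn):\|f\|:=\sup_z(1+|z|)^{n+2}|f(z)|<\infty\Big\}.$$
A locally equicontinuous family bounded by $C(1+|z|)^{-n-3}$ is precompact in $\X$. For $f\in\X$ the potential $U^f$ is of class $C^2$, and $U^f(0)$, $\nabla U^f$, $D^2U^f$ are bounded by $C\|f\|$. Moreover, $E^f(z):=U^f(z)+2\log|z|\int f$ satisfies
\begin{align}\label{E}
|D^\alpha E^f(z)|\leq C\|f\|\,|z|^{-1-|\alpha|},\quad|z|\geq1,\ |\alpha|\leq2.
\end{align}
Indeed, on $\{|z'|\leq|z|/2\}$ we have $|D_z^\alpha(\log|z-z'|-\log|z|)|\leq C|z'||z|^{-1-|\alpha|}$, and by scaling the complement contributes $O(\|f\||z|^{-2-|\alpha|})$.

\subsection{The two limit problems}
The densities $\sigma^{-1}e^{nw}$ with $w\in\M(q_0,\theta\sigma)$ are the fixed points of the smooth compact map
$$S_\theta:\X\to\X,\quad S_\theta(f):=\theta\,\frac{e^{n(q_0+U^f)}}{\int e^{n(q_0+U^f)}dz}.$$
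By the Fredholm alternative, $w$ is nondegenerate exactly when $I-DS_\theta$ is invertible at its density.

\begin{lem}\label{profile}
For $\theta_0<1$, the fixed points of the maps $S_\theta$ with $0\leq\theta\leq\theta_0$ form a compact subset of $\X$. In particular $I-S_\theta$ has Leray--Schauder degree one on large balls.
\end{lem}
\begin{proof}
It is enough to show that every sequence $f_j$ of nonzero fixed points has a bounded subsequence. By \eqref{virial}, Lemma \ref{alt} applies to $\nu_j=f_jdz$. The limit has mass less than one, so it has no atoms. Together with tightness this gives $\rho>0$ such that $\nu_j(B_{3\rho}(z))\leq\frac18$ for all $z$ and all large $j$. Since $f_j\leq Ce^{n(q_0+N^{\nu_j})}$, Lemma \ref{small} implies $f_j\leq Ce^{nq_0}$. The degree is computed at $\theta=0$.
\end{proof}

The second limit problem describes a single sphere. Set
$$f_*(z):=\frac1\sigma\Big(\frac2{1+|z|^2}\Big)^n,\quad Z(z):=\frac z{1+|z|^2},\quad Z_0(z):=\frac{1-|z|^2}{1+|z|^2}.$$
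Then $\int f_*=1$, and $U^{f_*}=-\log(1+|z|^2)$ by Theorem A and \eqref{E}. For $f\in\X$ with $\int f\geq\frac9{10}$ we define
$$T_*(f):=\sigma^{-1}\exp\Big(n\big[\log2+U^f-U^f(0)-\nabla U^f(0)\cdot Z\big]\Big).$$
As $\frac95n\geq n+4$, the function $T_*(f)$ and its derivative in $f$ are $O((1+|z|)^{-n-3})$, uniformly on bounded sets. Thus $T_*$ is a compact $C^1$ map, and $T_*(f_*)=f_*$. The next lemma is the familiar nondegeneracy of the sphere, in the form that we need.

\begin{lem}\label{sphere}
The operator $I-DT_*(f_*)$ is invertible on $\X$.
\end{lem}
\begin{proof}
Let $g$ be in the kernel, that is,
$$g=nf_*\varphi,\quad\varphi=U^g-U^g(0)-\lambda\cdot Z,\quad\lambda=\nabla U^g(0).$$
Differentiating the formula for $U^{f_*}$ along dilations and translations we get $U^{nf_*Z_0}=1+Z_0$ and $U^{nf_*Z}=Z$. By the symmetry of the kernel,
$$\int gZ_0=\int nf_*Z_0U^g=\int g(1+Z_0),\qquad\int gZ=\int gZ-n\int f_*Z\,(\lambda\cdot Z).$$
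Hence $\int g=0$ and $\lambda=0$.

Now $\varphi$ is bounded. Transplanted to $S^n$ by stereographic projection, it has mean zero and satisfies
$$\varphi(\omega)=-\frac{2n}\sigma\int_{S^n}\log|\omega-\omega'|\,\varphi(\omega')d\omega'+\text{const}.$$
On spherical harmonics of degree $\ell\geq1$ this integral operator is multiplication by $\frac{n!(\ell-1)!}{(n+\ell-1)!}$, see \cite{Beckner}. This number equals one only for $\ell=1$. So $\varphi$ is a linear combination of $Z_0$ and the components of $Z$. Since $\varphi(0)=0$ and $\nabla\varphi(0)=0$, we get $\varphi=0$.
\end{proof}

\subsection{Reduction to a regular perturbation problem}
Fix $V$ as in \eqref{ktheta} and points $b_1,\dots,b_k\in\{a_1,\dots,a_{2r}\}$, with repetitions allowed. We write $q^j$ for the form $q_i$ with $a_i=b_j$, and $i\sim j$ if $i\neq j$ and $b_i=b_j$. The $k$-configurations with this distribution of points are the critical points of
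$$W(y):=\sum_{j=1}^kq^j(y_j)-2\sum_{i<j,\ i\sim j}\log|y_i-y_j|,\quad y\in(\rn)^k.$$
Let $\Omega\subset(\rn)^k$ be bounded and open, and assume that for some $\delta>0$ we have $|y_i-y_j|\geq8\delta$ on $\Omega$ whenever $i\sim j$. Our unknown is $X=(f_0,\dots,f_k,y)$ in
$$\D:=\big\{\|f_0\|\leq R,\ \|f_j-f_*\|\leq\eta\text{ for }1\leq j\leq k,\ y\in\overline\Omega\big\}.$$
We put $m_j:=\int f_j$ and $\theta':=k+\theta-\sum_{j\geq1}m_j$. The radius $R$ exceeds the norm of every fixed point of $S_\theta$. The radius $\eta$ is so small that on $\D$, for $j\geq1$:
\begin{itemize}
\item $|m_j-1|\leq\frac1{10}$ and $\theta'\geq\theta/2$;
\item $T_*(f_j)=f_j$ only for $f_j=f_*$, which is possible by Lemma \ref{sphere};
\item the matrix $\int f_jDZ$ is invertible.
\end{itemize}
The last condition can be met because $\int f_*DZ=\frac1n\left(\int f_*\diver Z\right)I$ and $\diver Z>0$. In what follows $h$ is small and all estimates are uniform on $\D$.

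\medskip
\noindent\emph{The ansatz.} Given scales $\ve_j=e^{\tau_j}\in(0,\delta h]$ for $1\leq j\leq k$, we set $\ve_0:=h$, $x_0:=a_0$, $x_j:=b_j+hy_j$, and
\begin{align}\label{muj}
\mu_j:=\ve_j^{-n}f_j\Big(\frac{x-x_j}{\ve_j}\Big)dx\quad(0\leq j\leq k),\qquad\mu:=\sum_{j=0}^k\mu_j.
\end{align}
Let $\chi_j(x):=\chi(\frac{x-x_j}{\delta h})$ for $j\geq1$ and $\chi_0:=1-\sum_{j\geq1}\chi_j$. We define
\begin{align}\label{ansatz}
u:=h^{-2}P+c+U^\mu,\quad\text{with $c$ determined by}\quad\sigma^{-1}\int\chi_0e^{nu}dx=\theta'.
\end{align}
Observe that
\begin{align}\label{Umuj}
U^{\mu_j}(x)=U^{f_j}\Big(\frac{x-x_j}{\ve_j}\Big)-2m_j\log\ve_j=-2m_j\log|x-x_j|+E^{f_j}\Big(\frac{x-x_j}{\ve_j}\Big).
\end{align}
Let $j\geq1$ and $|x-x_j|\geq\delta h$. By \eqref{E} the last term in \eqref{Umuj} is bounded. Furthermore this term, its gradient in $x$, and the first derivatives of both with respect to $(x,X,\tau)$ are $O(\ve_jh^{-3})$.

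In the variable $z$ given by $x=a_0+hz$, the function $\chi_0e^{nu}$ is a constant multiple of
$$G(z):=\chi_0(x)\exp\Big(n\Big[\frac{P(x)-P(a_0)}{h^2}+U^{f_0}(z)+L(z)\Big]\Big),$$
where $L(z):=\sum_{j\geq1}\big(U^{\mu_j}(x)-U^{\mu_j}(a_0)\big)$. By \eqref{Umuj}, $L=O(h|z|)$ for $|hz|\leq r_0$. On the rest of the support of $G$ we have $h^{-1}\leq|z|/r_0$, and so $L=O(\log|z|)$. Admissibility gives $P(x)-P(a_0)\leq-\kappa|x-a_0|^2$ on $\rn$. Therefore
\begin{align}\label{G}
G\leq Ce^{-\kappa|z|^2},\qquad G-e^{n(q_0+U^{f_0})}\to0\ \text{ locally uniformly as }h\to0.
\end{align}
In particular $c=-h^{-2}P(a_0)+O(|\log h|)$.

\medskip
\noindent\emph{The scales.} We now impose the conditions
\begin{align}\label{scale}
u(x_j)+\log\ve_j=\log2,\quad1\leq j\leq k.
\end{align}
With $H_j:=u-U^{\mu_j}$ they read
$$\tau_j=\Theta_j(X,\tau):=\frac{H_j(x_j)+U^{f_j}(0)-\log2}{2m_j-1}.$$
Here $H_j(x_j)=h^{-2}(P(b_j)-P(a_0))+O(|\log h|)$, and $P(b_j)<P(a_0)$. Hence $\Theta(X,\cdot)$ maps $(-\infty,\log(\delta h)]^k$ into a cube $[-Ch^{-2},-\kappa h^{-2}]^k$. On this cube $D_\tau\Theta=O(h^{-3}e^{-\kappa/h^2})$ and $D_X\Theta=O(h^{-2})$, by the remark after \eqref{Umuj}. By the contraction principle, \eqref{scale} has exactly one solution $\tau=\tau(X)$ with all $\ve_j\leq\delta h$. It is of class $C^1$, and
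\begin{align}\label{eps}
\ve_j\leq e^{-\kappa/h^2},\quad|D_X\tau|\leq Ch^{-2}.
\end{align}
From now on $\tau=\tau(X)$, so that $u$ is determined by $X$ and $h$.

\medskip
\noindent\emph{The equations.} For $1\leq j\leq k$ and $|\zeta|\leq2\delta$ let $K_j(\zeta):=H_j(x_j+h\zeta)-H_j(x_j)$. By \eqref{Umuj} and \eqref{eps},
\begin{align}\label{K}
\nabla K_j(\zeta)=\nabla q^j(y_j+\zeta)-2\sum_{i\sim j}m_i\frac{y_j+\zeta-y_i}{|y_j+\zeta-y_i|^2}+o(1)\quad\text{in }C^1\text{ with respect to }(\zeta,X).
\end{align}
Indeed, $\mu_0$ and the $\mu_i$ with $b_i\neq b_j$ contribute $O(h)$, and the terms $E^{f_i}$ with $i\sim j$ are exponentially small. Put $s_j:=\ve_j/h$ and, for $|s_jz|\leq2\delta$,
\begin{align*}
\lambda_j&:=\nabla U^{f_j}(0)+s_j\nabla K_j(0),\\
v_j(z)&:=\log2+U^{f_j}(z)-U^{f_j}(0)+K_j(s_jz)-\lambda_j\cdot Z(z).
\end{align*}
By \eqref{scale} we have
\begin{align}\label{vj}
v_j(z)+\lambda_j\cdot Z(z)=u(x_j+\ve_jz)+\log\ve_j,\qquad\lambda_j=\ve_j\nabla u(x_j).
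\end{align}
Finally we define
\begin{align*}
T_0&:=\theta'\,\frac G{\int G\,dz},\qquad T_j(z):=\sigma^{-1}\chi\Big(\frac{s_jz}\delta\Big)e^{nv_j(z)},\\
F_j&:=\sigma^{-1}\int\Big[\chi\Big(\frac{s_jz}\delta\Big)\nabla K_j(s_jz)+\frac1{n\delta}(\nabla\chi)\Big(\frac{s_jz}\delta\Big)\Big]e^{nv_j(z)}dz,\\
\Phi_h(X)&:=(f_0-T_0,\dots,f_k-T_k,F_1,\dots,F_k).
\end{align*}
The map $\Phi_h:\D\to\X^{k+1}\times(\rn)^k$ is of class $C^1$ and is a compact perturbation of the identity. The vectors $F_j$ are chosen so that the relation $\int\nabla T_j\,dz=0$ becomes
\begin{align}\label{force}
\Big(\int T_j\,DZ\,dz\Big)\lambda_j=\int T_j\nabla U^{f_j}dz+s_jF_j.
\end{align}

\begin{lem}\label{conv}
As $h\to0$, the maps $\Phi_h$ converge in $C^1(\D)$ to the map $\Phi_0$ with components
$$f_0-S_{\theta'}(f_0),\qquad f_j-T_*(f_j),\qquad\Big(\int T_*(f_j)\Big)\Big(\nabla q^j(y_j)-2\sum_{i\sim j}m_i\frac{y_j-y_i}{|y_j-y_i|^2}\Big).$$
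\end{lem}
\begin{proof}
By \eqref{Umuj} and \eqref{eps}, $D_XL$ obeys the same bounds as $L$, up to exponentially small terms. The derivative $D_X\chi_0$ is bounded and vanishes for $|hz|\leq r_0$. So \eqref{G} also holds after one differentiation in $X$. This settles the first component.

For $j\geq1$ we have $T_j=T_*(f_j)A_j$, where
$$A_j(z)=\chi\Big(\frac{s_jz}\delta\Big)\exp\Big(n\big[K_j(s_jz)-s_j\nabla K_j(0)\cdot Z(z)\big]\Big).$$
From $K_j(0)=0$, \eqref{K} and \eqref{eps} we get
$$|A_j(z)-1|+|D_XA_j(z)|\leq Ch^{-2}s_j|z|\quad\text{on }\rn.$$
In the same way $F_j=\int T_*(f_j)(\nabla K_j(0)+A_j')\,dz$ with $|A_j'|+|D_XA_j'|\leq Ch^{-2}s_j|z|$. Now $h^{-2}s_j\to0$, and $T_*(f_j)$ and its derivative are $O((1+|z|)^{-n-3})$. Together with \eqref{K} this proves the lemma.
\end{proof}

The zeros of $\Phi_0$ are exactly the points
\begin{align}\label{Xstar}
X^*=(\sigma^{-1}e^{nw},f_*,\dots,f_*,y^*),\quad w\in\M(q_0,\theta\sigma),\quad\nabla W(y^*)=0.
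\end{align}
Each of them determines a pair $(w,Y)$. The next two lemmas identify the zeros of $\Phi_h$ near $X^*$ with the solutions near $(w,Y)$.

\begin{lem}\label{zero}
If $\Phi_h(X)=0$, then the function $u$ in \eqref{ansatz} belongs to $\M(h^{-2}P,V)$. If zeros $X_h$ converge to $X^*$, then the corresponding solutions converge to $(w,Y)$.
\end{lem}
\begin{proof}
We have $T_j=f_j$ and $F_j=0$, and $\int f_j\nabla U^{f_j}=0$ since the kernel is odd. So \eqref{force} gives $\lambda_j=0$. By \eqref{vj}, $\mu_j=\sigma^{-1}\chi_je^{nu}dx$ for $j\geq1$. The same holds for $j=0$ by \eqref{ansatz} and $f_0=T_0$. Summing over $j$ we find that $\mu=\sigma^{-1}e^{nu}dx$ and $\mu(\rn)=k+\theta$, which is \eqref{int-eq}. The second assertion follows from \eqref{muj} and $s_j\to0$.
\end{proof}

\begin{lem}\label{all}
Let $X^*$ be as in \eqref{Xstar} with $y^*\in\Omega$, and let a sequence $u_h\in\M(h^{-2}P,V)$ converge to $(w,Y)$. Then for small $h$ the solution $u_h$ comes from a zero $X_h$ of $\Phi_h$, and $X_h\to X^*$.
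\end{lem}
\begin{proof}
Let $x_j=b_j+hy_j$ be a maximum point of $u_h$ on $\overline{B_{3\delta h}(b_j+hy_j^*)}$, and let $\ve_j:=2e^{-u_h(x_j)}$. Alternative $(a)$ of Lemma \ref{alt} holds at $b_j$, so $y_j\to y_j^*$ and $s_j=\ve_j/h\to0$. Define $f_0,\dots,f_k$ by \eqref{muj}, with $\mu_j:=\sigma^{-1}\chi_je^{nu_h}dx$. Then $m_j\to1$ for $j\geq1$. Hence $m_0\to\theta$, and $f_0\to\sigma^{-1}e^{nw}$ both locally uniformly and in $L^1(\rn)$.

\noindent\emph{Step 1}. We show that $f_0$ converges in $\X$. Let $w_h(z):=u_h(a_0+hz)+\log h$ and $\nu:=\sigma^{-1}e^{nw_h}dz$ on all of $\rn$. For a constant $\beta_h$ we have
$$w_h(z)=\frac{P(a_0+hz)-P(a_0)}{h^2}+\beta_h+2\int\log\frac{1+|z'|}{|z-z'|}\,d\nu(z').$$
Taking $z=0$ gives $\beta_h\leq w_h(0)\leq C$. Then \eqref{upper} implies $w_h\leq C-\kappa|z|^2+N^\nu$.

Since $f_0$ converges in $L^1$ and $\mu_j(\rn\setminus B_{\delta h/2}(x_j))\to0$ for $j\geq1$, there is $\rho>0$ such that, for small $h$, we have $\nu(B_{3\rho}(z))\leq\frac18$ for every $z\in\supp f_0$. Lemma \ref{small} now gives $f_0\leq Ce^{-\kappa|z|^2}$, which is enough.

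\noindent\emph{Step 2}. We show that $f_j\to f_*$ in $\X$ for $j\geq1$. Define $K_j$ as before, with $u=u_h$. The supports of $\mu_1,\dots,\mu_k$ are at mutual distance at least $4\delta h$, and $\|f_0\|\leq C$. Hence $|\nabla K_j|\leq C$ on $B_{2\delta}$. For $|s_jz|\leq2\delta$ we have
\begin{align}\label{vtilde}
\tilde v(z):=u_h(x_j+\ve_jz)+\log\ve_j=\log2+K_j(s_jz)+2\int\log\frac{|z'|}{|z-z'|}f_j(z')dz',
\end{align}
and $\tilde v\leq\tilde v(0)=\log2$. So $f_j$ is bounded in $L^1\cap L^\infty$, and $\nabla\tilde v$ is bounded. The kernel in \eqref{vtilde} tends to zero as $|z'|\to\infty$, and thus every locally uniform limit of $\tilde v$ satisfies \eqref{repr} with a constant polynomial. By Theorem A and the normalization at the origin, the limit is $\log\frac2{1+|z|^2}$. As $m_j\to1$, we get $f_j\to f_*$ locally uniformly and in $L^1$.

Choose a fixed ball which carries mass at least $0.98$ of $f_j$ and leaves out at most $0.01$. We split the integral in \eqref{vtilde} accordingly and apply \eqref{upper} to the outer part. This gives
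$$\tilde v(z)\leq C-1.94\log(1+|z|),\quad|s_jz|\leq2\delta.$$
Hence $f_j\leq C(1+|z|)^{-n-4}$, and $f_j\to f_*$ in $\X$.

\noindent\emph{Step 3}. We now know that $X_h:=(f_0,\dots,f_k,y)$ lies in $\D$ and tends to $X^*$. By construction $u_h$ satisfies \eqref{ansatz} and \eqref{scale}, with $\ve_j\leq\delta h$. So these scales are the ones given by $\tau(X_h)$. Since $\nabla u_h(x_j)=0$, \eqref{vj} gives $\lambda_j=0$. Therefore $T_j=f_j$ for $0\leq j\leq k$, and $F_j=0$ by \eqref{force}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1} (ii) and (iii)}

\begin{prop}\label{degree}
Assume that $\nabla W\neq0$ on $\partial\Omega$ and $\deg(\nabla W,\Omega,0)\neq0$. Then for all small $h$ there is $u_h\in\M(h^{-2}P,V)$ such that, in every limit $(w,Y)$ of this family, $Y$ is given by a critical point of $W$ in $\Omega$.
\end{prop}
\begin{proof}
In $\Phi_0$ we deform the numbers $m_j$ and $\int T_*(f_j)$, $j\geq1$, linearly to $1$, and hence $\theta'$ to $\theta$. The equations $f_j=T_*(f_j)$ force $f_j=f_*$, so the zeros do not move, and they lie in the interior of $\D$. The deformation ends at the product of $I-S_\theta$, of $k$ copies of $I-T_*$, and of $\nabla W$. By Lemmas \ref{profile} and \ref{sphere},
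$$\deg(\Phi_0,\D,0)=\pm\deg(\nabla W,\Omega,0)\neq0.$$
By Lemma \ref{conv}, $\Phi_h$ has a zero $X_h$ for small $h$, and $\Phi_0(X_h)\to0$. Since $\Phi_0$ is proper on $\D$, every sequence of these zeros has a subsequence converging to a point \eqref{Xstar}. We conclude with Lemma \ref{zero}.
\end{proof}

To prove $(ii)$, let $y^*$ enumerate $Y$ and take for $\Omega$ a small ball around $y^*$.

If $w$ is also nondegenerate, then $D\Phi_0(X^*)$ is block triangular. Its diagonal blocks $I-DT_*(f_*)$, $I-DS_\theta$ and $D^2W(y^*)$ are invertible. By Lemma \ref{conv} and the contraction principle, there is a fixed neighborhood of $X^*$ in which $\Phi_h$ has exactly one zero for every small $h$, and this zero tends to $X^*$. Now $(iii)$ follows from Lemmas \ref{zero} and \ref{all}.\hfill$\square$

\medskip
The proof of Theorem \ref{thm-1} is unchanged if $P$ is replaced by polynomials $P_h\to P$ of the same degree, and $a_i$ by the nearby critical point $a_{i,h}$ of $P_h$. Indeed the inequalities for $P$ that we used hold uniformly, and $h^{-2}(P_h(a_{i,h}+hz)-P_h(a_{i,h}))\to q_i(z)$ in $C^2_{loc}$.

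\begin{prop}\label{count}
Assume that all $w\in\M(q_0,\theta\sigma)$ and all $k$-configurations $Y$ of $P$ are nondegenerate. Then the number of pairs $(w,Y)$ is finite. It equals $\#\M(t\tilde P,V)$ for all large $t$ and all $\tilde P$ close to $P$ and of the same degree.
\end{prop}
\begin{proof}
The pairs are isolated, and they form a compact set by Lemma \ref{profile} and Lemma \ref{equil} below. Take any sequences $h\to0$ and $P_h\to P$. By $(iii)$, each pair gives an element of $\M(h^{-2}P_h,V)$, and these elements are distinct for small $h$. If there were a further solution for infinitely many $h$, then by $(i)$ a subsequence would converge to one of the pairs. This contradicts the uniqueness in $(iii)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-2}}
Let $r=0$, and suppose that $u_h\in\M(h^{-2}P,V)$ along a sequence $h\to0$. By Section \ref{sec-i} the limit measure at $a_0$ has mass $V/\sigma>1$. But in case $(b)$ of Lemma \ref{alt} this mass is less than one. In case $(a)$ it is at most one, by Lemma \ref{equil} $(i)$ below, because $q_0$ is negative definite. Hence $\M(tP,V)=\emptyset$ for large $t$.

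Let $r\geq1$. Choose integers $\ell_1,\dots,\ell_{2r}\geq0$ with sum $k$, such that $\ell_i\leq1$ whenever $p_i$ is even, and let $a_i$ occur $\ell_i$ times among $b_1,\dots,b_k$. By Lemma \ref{equil} $(iii)$ and the product formula for the degree, Proposition \ref{degree} applies with a suitable $\Omega$. It gives solutions whose volume in $B_{r_0}(a_i)$ tends to $\ell_i\sigma$. Different choices of the $\ell_i$ therefore give different solutions for small $h$.

Exactly $r$ of the numbers $p_1,\dots,p_{2r}$ are odd. So the number of choices is the coefficient of $z^k$ in $(1+z)^r(1-z)^{-r}$, which is positive.\hfill$\square$

\subsection{Proof of Theorem \ref{thm-3}}
For $0<\alpha<\frac12$ let $\beta:=(1-\alpha)^{-1}\in(1,2)$, and define the quartic polynomial
$$\phi_\alpha(s):=-\frac1\beta\int_0^st(t-1)(t-\beta)dt.$$
Its critical points are $0$, $1$ and $\beta$, and
$$\phi_\alpha''(0)=-1,\quad\phi_\alpha''(1)=\alpha,\quad\phi_\alpha''(\beta)=1-\beta<0,\quad\phi_\alpha(\beta)=\frac{\beta^2(\beta-2)}{12}<0=\phi_\alpha(0).$$
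Hence
$$P(x):=\sum_{i=1}^n\phi_{\alpha_i}(x_i)$$
is admissible, with $a_0=0$ and $q_0(z)=-|z|^2/2$. By Lemma \ref{iso} below, $\M(q_0,\theta\sigma)$ has exactly one element, and it is nondegenerate.

The polynomial $P$ has $3^n$ critical points. At each of them the positive eigenvalues of $D^2P$ are the $\alpha_i$ with $x_i=1$. So there are $\binom np2^{n-p}$ critical points with $p$ positive eigenvalues.

We choose $\alpha_n,\alpha_{n-1},\dots,\alpha_1$ in this order, each sufficiently small in terms of $k$ and of the previous ones. By Lemmas \ref{aniso} and \ref{equil} $(i)$ we can arrange that, for $1\leq\ell\leq k$, each $q_i$ has exactly $p_i^{\ell-1}$ equilibria with $\ell$ points, all nondegenerate. Here $0^0=1$. Since
$$1+\sum_{\ell\geq1}p^{\ell-1}z^\ell=1+\frac z{1-pz},$$
and since $a_0$ carries no points, the number of $k$-configurations is the number $N_k$ in \eqref{Nk}. Proposition \ref{count} gives $\#\M(t\tilde P,V)=N_k$ for all large $t$ and all quartic $\tilde P$ near $P$.

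We keep only those $\tilde P$ whose critical values are pairwise distinct. This is an open condition. It holds after adding to $P$ a small generic linear function, because the critical values then change, to first order, by the values of this function at the $a_i$. The resulting polynomials $t\tilde P$ form a nonempty open set.

Let $u,u'\in\M(t\tilde P,V)$ and let $\psi$ be an isometry from $g_{u'}$ to $g_u$. As a conformal diffeomorphism of $\rn$, $\psi$ is a similarity by Liouville's theorem, and $u'=u\circ\psi+\text{const}$. By Theorem A, $\tilde P\circ\psi-\tilde P$ is constant, and it vanishes because the two polynomials have the same maximum. Thus $\psi$ fixes every critical point of $\tilde P$. These points do not lie in a hyperplane, so $\psi$ is the identity and $u=u'$.

Finally, the singularity of \eqref{Nk} closest to the origin is a simple pole at $z=1/n$, so $N_k/n^k$ converges. We have $N_0=1$ and $N_1=3^n-1$. For $k\geq2$, the configurations with at least $k-1$ points at the local minimum $(1,\dots,1)$ already give $N_k\geq n^{k-1}+(3^n-2)n^{k-2}\geq n^k$.\hfill$\square$

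\medskip
The same argument applies to the fixed polynomial $P=\phi_{1/4}(x_1)-\sum_{i\geq2}(\frac12x_i^2+x_i^4)$, which has three critical points. For every $V$ as in \eqref{ktheta} with $k\geq1$, the set $\M(tP,V)$ has exactly two elements when $t$ is large. So the lower bound in Theorem \ref{thm-2} is attained in this case.

\appendix
\section{Appendix}

Equilibria are logarithmic analogues of the balanced configurations of celestial mechanics \cite{AC}, and part $(ii)$ of the next lemma is a version of Shub's lemma \cite{Shub}.

\begin{lem}\label{equil}
Let $q$ be a nondegenerate quadratic form, with positive and negative spectral subspaces $E^+$ and $E^-$, and let $p=\dim E^+$.
\begin{itemize}
\item[(i)] The equilibria of $q$ are those of $q|_{E^+}$, and nondegeneracy has the same meaning for both forms.
\item[(ii)] The critical points of $W_q$ form a compact subset of the space of $\ell$-tuples of distinct points.
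\item[(iii)] If $p$ is odd or $\ell=1$, then $\nabla W_q$ has nonzero degree on a relatively compact neighborhood of this set.
\end{itemize}
\end{lem}
\begin{proof}
Let $y_j^\pm$ be the components of $y_j$ in $E^\pm$. If $y^-\neq0$, then
\begin{align}\label{minus}
\nabla W_q(y)\cdot y^-=2\sum_jq(y_j^-)-2\sum_{i<j}\frac{|y_i^--y_j^-|^2}{|y_i-y_j|^2}<0.
\end{align}
So the critical points satisfy $y^-=0$. As $W_q$ is even in $y^-$, its Hessian at such a point splits into two blocks, and by \eqref{minus} the block of $y^-$ is negative definite. This gives $(i)$.

At a critical point we have, for arbitrary vectors $\xi_j$,
\begin{align}\label{disc}
\sum_j\nabla q(y_j)\cdot\xi_j=2\sum_{i<j}\frac{(\xi_i-\xi_j)\cdot(y_i-y_j)}{|y_i-y_j|^2}.
\end{align}
The choice $\xi_j=y_j$ gives $2\sum_jq(y_j)=\ell(\ell-1)$, so the equilibria are bounded by $(i)$. Suppose that along a sequence of equilibria the points with indices in $J$, $\#J\geq2$, approach each other and stay away from the remaining points. Fix $j_0\in J$, and take $\xi_j=y_j-y_{j_0}$ for $j\in J$ and $\xi_j=0$ otherwise. In the limit \eqref{disc} becomes $0=\#J(\#J-1)$, a contradiction. This proves $(ii)$. Note that collisions were excluded using only a bound on $\nabla q(y_j)$.

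Part $(iii)$ is clear for $\ell=1$. Let $p$ be odd and let $W^+$ be the restriction of $W_q$ to the space of $\ell$-tuples of distinct points of $E^+$. By \eqref{minus}, the linear homotopy from $\nabla W_q$ to $(\nabla W^+(y^+),-y^-)$ creates no new zeros. The function $W^+$ is proper, bounded from below, and has a compact critical set. A large sublevel set is therefore a deformation retract of its domain, and by the Poincar\'e--Hopf theorem the degree of $\nabla W^+$ on it is the Euler characteristic of the domain. By the fibrations of Fadell and Neuwirth \cite{FaN}, this equals $\prod_{j=0}^{\ell-1}(1+(-1)^{p-1}j)=\ell!$.
\end{proof}

On a line there is one equilibrium for each $\ell$, namely the rescaled zeros of the Hermite polynomial; this goes back to Stieltjes, see \cite[Section 6.7]{Szego}. The nested structure in the next proof follows the pattern of the Fox--Neuwirth cells \cite{FoN}.

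\begin{lem}\label{aniso}
Let $p\geq1$ and let $q'$ be a positive definite form on $\mathbb R^{p-1}$. Assume that for $1\leq\ell\leq k$ it has exactly $(p-1)^{\ell-1}$ equilibria with $\ell$ points, all nondegenerate. Then for small $\ve>0$ and $1\leq\ell\leq k$, the form $q(t,z)=\frac12\ve^2t^2+q'(z)$ on $\mathbb R^p$ has exactly $p^{\ell-1}$ equilibria with $\ell$ points, all nondegenerate.
\end{lem}
\begin{proof}
\emph{Step 1}. Consider equilibria $y_j=(t_j,z_j)$ along a sequence $\ve\to0$. As in the previous proof, $\ve t_j$ and $z_j$ are bounded and there are no collisions. Pass to a subsequence along which these quantities converge. Let $s_1<\dots<s_d$ be the distinct limits of the $\ve t_j$, and let $J_1,\dots,J_d$ be the corresponding groups of indices, of sizes $\ell_1,\dots,\ell_d$.

Fix a group $J_a$ and $j_0\in J_a$. We use \eqref{disc} with $\xi_j=(t_j-t_{j_0},0)$ for $j\in J_a$ and $\xi_j=0$ otherwise. Here $|\xi_j|=o(1/\ve)$, while different groups are at distance at least $\kappa/\ve$. Hence
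$$\sum_{i,j\in J_a,\ i<j}\frac{(t_i-t_j)^2}{|y_i-y_j|^2}\to0,$$
and so $t_i-t_j\to0$ inside each group. It follows that the $z_j$ with $j\in J_a$ converge to an equilibrium of $q'$. Summing the equations $\partial_{t_j}W_q=0$ over $J_a$ and dividing by $\ve$, we see that $(s_1,\dots,s_d)$ is a critical point of
$$\frac12\sum_a\ell_as_a^2-2\sum_{a<b}\ell_a\ell_b\log(s_b-s_a).$$
This function is proper on $\{s_1<\dots<s_d\}$ and has positive definite Hessian. So it has exactly one critical point.

\noindent\emph{Step 2}. Conversely, fix positive integers $\ell_1,\dots,\ell_d$ with sum $\ell$, and for each $a$ an equilibrium of $q'$ with $\ell_a$ points. For $j\in J_a$ write $t_j=s_a/\ve+\omega_j$, with $\sum_{j\in J_a}\omega_j=0$. We express $\nabla W_q=0$ as the vanishing of
$$\frac1\ve\sum_{i\in J_a}\partial_{t_i}W_q,\qquad\partial_{t_j}W_q-\frac1{\ell_a}\sum_{i\in J_a}\partial_{t_i}W_q,\qquad\nabla_{z_j}W_q\qquad(j\in J_a,\ 1\leq a\leq d).$$
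These functions of $(s,\omega,z,\ve)$ extend smoothly to $\ve=0$. There they vanish at the point described in Step 1, with $\omega=0$.

At this point the Jacobian in $(s,\omega,z)$ is block diagonal. The $s$-block is the Hessian of the function in Step 1. The $z$-block consists of the Hessians of $W_{q'}$. The $\omega$-block has the quadratic form $-2\sum(\omega_i-\omega_j)^2/|z_i-z_j|^2$, summed over pairs in the same group, which is negative definite under our constraints. By the implicit function theorem there is exactly one equilibrium nearby for small $\ve$, and it is nondegenerate.

By Step 1 there are no other equilibria for small $\ve$. Their number is therefore
$$\sum_{d=1}^\ell\binom{\ell-1}{d-1}(p-1)^{\ell-d}=p^{\ell-1}.$$
\end{proof}

In dimension one, uniqueness for the Liouville equation with a Gaussian weight is due to Ahrend and Lenzmann \cite{AL}. Our last lemma combines moving planes, used for this equation by Lin \cite{Lin}, with test functions obtained by multiplying with the coordinates, in the spirit of Frank and Lieb \cite{FL}.

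\begin{lem}\label{iso}
Let $q_0(x)=-|x|^2/2$ and $0<\theta<1$. Then $\M(q_0,\theta\sigma)$ has exactly one element, and it is nondegenerate.
\end{lem}
\begin{proof}
Let $w=q_0+c+U^f$, $f=\sigma^{-1}e^{nw}$, be any element. Let $\Sigma:=\{x_1>0\}$ and let $\bar x$ be the reflection of $x$ in $\partial\Sigma$. If $g$ is odd in $x_1$, then
\begin{align}\label{odd}
U^g(x)=\int_\Sigma\Gamma(x,y)g(y)dy,\qquad\Gamma(x,y):=2\log\frac{|\bar x-y|}{|x-y|}>0\ \text{ on }\Sigma\times\Sigma.
\end{align}

\noindent\emph{Step 1}. For $\lambda\geq0$ set
$$M(\lambda):=\sup_{x\in\Sigma}\frac{w(x+\lambda e_1)-w(\bar x+\lambda e_1)}{2x_1}=-\lambda+\sup_{x\in\Sigma}\frac{U^f(x+\lambda e_1)-U^f(\bar x+\lambda e_1)}{2x_1}.$$
Since $\nabla U^f$ and $D^2U^f$ are bounded, $M$ is continuous, and it is negative for large $\lambda$. If $M(\lambda)\leq0$, then $f(x+\lambda e_1)\leq f(\bar x+\lambda e_1)$ on $\Sigma$, and \eqref{odd} gives $M(\lambda)\leq-\lambda$. By continuity, $M(\lambda)\leq-\lambda$ for all $\lambda\geq0$. The same holds in every direction. Hence $w$ is radial and $\psi:=-\partial_1w\geq x_1$ on $\Sigma$.

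\noindent\emph{Step 2}. For continuous $g$ with $|g|\leq C(1+|x|)f$ let
$$\mathcal B(g):=\int\frac{g^2}{nf}\,dx-\int gU^g\,dx.$$
We claim that $\mathcal B(g)>0$ if $g\neq0$ is odd in one of the variables, say $x_1$. Differentiating the equation for $w$ we get $U^{nf\psi}=\psi-x_1$. By \eqref{odd} and the Cauchy--Schwarz inequality,
$$\int_\Sigma\int_\Sigma\Gamma(x,y)g(x)g(y)\,dxdy\leq\int_\Sigma\frac{g^2}{nf\psi}\,U^{nf\psi}dx=\int_\Sigma\frac{g^2}{nf}\Big(1-\frac{x_1}\psi\Big)dx,$$
which proves the claim.

\noindent\emph{Step 3}. Let $\varphi$ solve \eqref{lin} and put $g:=nf\varphi$. Then $\varphi=U^g+c'$ for a constant $c'$, and $\int g=0$. The odd part of $g$ in any variable is a zero of $\mathcal B$, so it vanishes by Step 2. In particular $\int xg\,dx=0$.

Next let $g_1:=\diver(xf)=nf(1+x\cdot\nabla w)$. Integration by parts gives $U^{g_1}=x\cdot\nabla U^f+2\theta$, and so
$$\frac{g_1}{nf}-U^{g_1}=1-2\theta-|x|^2.$$
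We multiply by $g$ and integrate. The left-hand side gives $\int g_1(\varphi-U^g)=c'\int g_1=0$. Hence $\int|x|^2g\,dx=0$, and therefore
\begin{align*}
\sum_{i=1}^n\mathcal B(x_ig)&=\int|x|^2gU^g\,dx+2\iint x\cdot y\,\log|x-y|\,g(x)g(y)\,dxdy\\
&=-\iint|x-y|^2\log|x-y|\,g(x)g(y)\,dxdy.
\end{align*}
Away from the origin, the Fourier transform of $|x|^2\log|x|$ is a positive multiple of $|\xi|^{-n-2}$. Since $\hat g(\xi)=O(|\xi|^2)$ at the origin, the last double integral is a positive multiple of $\int|\hat g|^2|\xi|^{-n-2}d\xi$. Thus $\sum_i\mathcal B(x_ig)\leq0$. But $x_ig$ is odd in $x_i$, so Step 2 forces $g=0$. This shows that $w$ is nondegenerate.

\noindent\emph{Step 4}. By Step 3, the implicit function theorem and Lemma \ref{profile}, the set $\{(\theta,f):S_\theta(f)=f,\ 0\leq\theta<1\}$ is a finite covering of $[0,1)$. Its fiber over $\theta=0$ is a single point, and hence so is every fiber.
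\end{proof}

\end{document}
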